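\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[myheadings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\ai}{\hat{\imath}}

\begin{document}

\title[The rank of $\LMod$ of regular cyclic covers]{The rank of the liftable mapping class groups\\ of regular cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

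\begin{abstract}
For $g,k\geq 2$, let $\LMod_{p_k}(S_g)$ be the group of mapping classes of the closed surface $S_g$ that lift to its unbranched $k$-sheeted cyclic cover. We study the rank of this group, that is, its least number of generators. For $g\geq 3$, we show that the rank lies between $\max\{2,r\}$ and $\max\{3,r\}$, where $r$ is an explicit function of $g$ and of the prime factorization of $k$. For $g\geq 19$, we show that it equals $\max\{2,r\}$ for every $k$. In particular, two elements suffice when $k$ is prime, and in this case $g\geq 13$ is enough. We also give an explicit finite generating set for $\LMod_{p_k}(S_2)$ for every $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Mod(S_g)$ be the mapping class group of a closed oriented surface $S_g$ of genus $g\geq 2$. We write $\ai$ for the intersection form on $H=H_1(S_g,\Z)$, and $a_i,b_i,c_i$ for the Lickorish curves, so that $(a_1,b_1,c_1,b_2,\dots,c_{g-1},b_g,a_g)$ is a chain. Put $e=[a_1]$. For $k\geq 2$, the homomorphism $\phi=\ai(e,\cdot) \bmod k$ defines a regular cyclic cover $p_k:S_{k(g-1)+1}\to S_g$. The mapping classes that lift under $p_k$ form the \textit{liftable mapping class group} $\LMod_{p_k}(S_g)$. By~\cite[Theorem 2.2]{ADDR}, a class $f$ lifts if and only if $fe\equiv\lambda(f)e \pmod k$ for some $\lambda(f)\in\Z_k^\times$. The kernel of the epimorphism $\lambda$ is denoted by $\Mod_{p_k}(S_g,e_1)$.

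For $g\geq 3$, Dey-Dhanwani-Patil-Rajeevsarathy~\cite[Theorem 2]{DDPR} found finite generating sets for these two groups. Their set for $\Mod_{p_k}(S_g,e_1)$ consists of $3g-3$ Dehn twists, $g-2$ bounding pair maps, and a lift of a generating set of the congruence subgroup $\Gamma_1(k)<\SL(2,\Z)$. The size of the last part grows at least quadratically in $k$. Dhanwani-Kapari-Rajeevsarathy-Tomar~\cite[Theorem 1]{DKRT} later treated the case $g=2$ for prime $k$, with a list of more than $(k-1)^2$ generators. For $g\geq 4$, the abelianization of $\Mod_{p_k}(S_g,e_1)$ was computed by Sato~\cite{Sato} for $k=2$, and recently by Zhong~\cite{Zhong} for odd primes $k$. In this paper, we ask how many generators $\LMod_{p_k}(S_g)$ really needs.

We first show that $\Gamma_1(k)$ and the bounding pair maps can each be replaced by a single element. Let $T_c$ be the Dehn twist about $c$, and put
$$\A=\{T_{a_1},\dots,T_{a_g},\,T_{b_2},\dots,T_{b_g},\,T_{c_1},\dots,T_{c_{g-1}}\}.$$
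Let $\rho$ be the rotation of order $g-1$ that preserves $b_1$ and cyclically permutes $b_2,\dots,b_g$ (see \textsection\ref{sec:U}). For an integer $\mu$ prime to $k$, choose $u_\mu\in\langle T_{a_1},T_{b_1}\rangle$ with $u_\mu e=\mu e+k[b_1]$.

\begin{mainthm}
\label{thm:explicit}
For $g\geq 3$ and $k\geq 2$, we have $\Mod_{p_k}(S_g,e_1)=\langle\A\cup\{T_{b_1}^k,\rho\}\rangle$. Consequently, if $\mu_1,\dots,\mu_m$ generate $\Z_k^\times$, then
$$\LMod_{p_k}(S_g)=\langle\A\cup\{T_{b_1}^k,\rho,u_{\mu_1},\dots,u_{\mu_m}\}\rangle .$$
\end{mainthm}

By the \textit{rank} of a group, we mean its least number of generators. Let $m=\rk\Z_k^\times$. This is the number of odd prime divisors of $k$, increased by $1$ if $k\equiv 4\pmod 8$ and by $2$ if $8\mid k$. Writing $[P]$ for $1$ or $0$ according as the statement $P$ holds or not, we define
$$r=r(g,k)=\begin{cases}
m+[\,9\mid k\text{ and all other prime divisors of $k$ are}\equiv 1 \bmod 3\,], & k\text{ odd},\\
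m+1+[\,4\mid k\text{ and $g$ is odd}\,]+[\,g=3\,], & k\text{ even}.
\end{cases}$$
Our main result is the following.

\begin{mainthm}
\label{thm:main}
Let $g\geq 3$ and $k\geq 2$.
\begin{enumerate}[(i)]
\item We have $\max\{2,r\}\leq\rk\LMod_{p_k}(S_g)\leq\max\{3,r\}$. In particular, the rank equals $r$ whenever $r\geq 3$.
\item If $g\geq 19$, or if $g\geq 13$ and $\Z_k^\times$ is cyclic, then $\rk\LMod_{p_k}(S_g)=\max\{2,r\}$.
\end{enumerate}
\end{mainthm}

Thus the rank is determined for all $k$ when $g\geq 19$. In every genus $g\geq 3$, it is determined for all $k$ with at least three odd prime divisors, and these form a set of density one. For prime $k$, part (ii) is an analogue of Wajnryb's theorem~\cite{Waj} that $\Mod(S_g)$ has rank two. In the cases not covered above, we have $g\leq 18$ and $r\leq 2$. There the rank is $2$ or $3$, and we have not been able to decide which.

Our last result concerns genus two. Let $\Theta$ be the one-holed torus obtained from $\mathbb R^2/\Z^2$ by blowing up the origin to a circle, and view $S_2$ as the double of $\Theta$. The linear action on both halves defines a homomorphism $D:\SL(2,\Z)\to\Mod(S_2)$. For a primitive $v\in\Z^2$, let $\kappa_v$ be the double of the straight arc in $\Theta$ of direction $v$. We take $a_1=\kappa_{(1,0)}$ and $a_2=\kappa_{(0,1)}$.

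\begin{mainthm}
\label{thm:genus2}
For $k\geq 2$, let $\mathbb S$ be a generating set of $\Gamma_0(k)$, and let $\mathcal R$ be a set of primitive vectors representing the $\Gamma_0(k)$-orbits in $\Q\cup\{\infty\}$. Then
$$\LMod_{p_k}(S_2)=\big\langle\{T_{a_1},T_{b_1}^k,T_{c_1},T_{b_2},T_{a_2}\}\cup D(\mathbb S)\cup\{T_{\kappa_v}:v\in\mathcal R\}\big\rangle .$$
When $k$ is prime, the twists $T_{\kappa_v}$ may be omitted.
\end{mainthm}

\noindent Since $\Gamma_0(k)$ has index $k\prod_{p\mid k}(1+1/p)$, this gives $O(k\log\log k)$ generators in general and $O(k)$ for prime $k$.

\section{Generating $\Mod_{p_k}(S_g,e_1)$}
\label{sec:explicit}

Let $\Psi:\Mod(S_g)\to\Sp(2g,\Z)$ be the symplectic representation, and let $\I=\ker\Psi$. We abbreviate
$$L=\LMod_{p_k}(S_g),\qquad G=\Mod_{p_k}(S_g,e_1),\qquad U=\{f\in\Mod(S_g):fe=e\}.$$
Let $M<U$ be the stabilizer of the oriented curve $a_1$. It is generated by $\A$ (see~\cite[Lemma 3.4]{DDPR}). Curves are simple and closed, and we often use the same letter for a curve and its homology class. For a subsurface $Y$, we write $\Mod(Y)$ for the group of classes in $\Mod(S_g)$ supported in $Y$.

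We refer to~\cite{FM} for the change of coordinates principle, the standard generators and relations, and the Birman exact sequence. We will also use that $\I$ acts transitively on the oriented curves in a given primitive homology class. In particular, $U=\I M$.

\subsection{Generating $\Psi(\Mod_{p_k}(S_g,e_1))$}
For $v\in H$, let $t_v(x)=x+\ai(x,v)v$. We fix signs so that $\Psi(T_c)=t_c$ and $\ai(a_1,b_1)=1$. Let $\Stab(v)$ be the stabilizer of $v$ in $\Sp(2g,\Z)$, and let $\Sp[q]$ be the kernel of reduction modulo $q$. Since $\Stab(e)=\Psi(U)$ maps onto the stabilizer of $e$ in $\Sp(2g,\Z_k)$, we have
\begin{equation}
\label{eq:product}
\Psi(G)=\Stab(e)\,\Sp[k].
\end{equation}
By a theorem of Mennicke~\cite{Men}, for $g\geq 2$ the group $\Sp[q]$ is generated by the elements $t_v^q$ with $v\in H$.

\begin{proposition}
\label{prop:symp}
For $g\geq 2$, we have $\Psi(G)=\langle\Stab(e),t_{b_1}^k\rangle$. Consequently, $G=\langle U,T_{b_1}^k\rangle$.
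\end{proposition}

\begin{proof}
Let $E=\langle\Stab(e),t_{b_1}^k\rangle$. It contains $t_w$ when $\ai(e,w)=0$ and, by conjugation, $t_w^k$ when $\ai(e,w)=1$.

Suppose first that $(e,v)$ extends to a basis of $H$. Choose $w$ with $\ai(e,w)=1$ and $\ai(v,w)=0$. Put $j=\ai(e,v)$ and $w'=v-jw$, so that $w'$ is orthogonal to $e$ and $w$. Then $t_w,t_{w'},t_{w+w'}$ commute, and
$$t_v=t_{w+w'}^{\,j}\,t_w^{\,j^2-j}\,t_{w'}^{\,1-j}.$$
Hence $t_v^k\in E$.

Now let $v$ be arbitrary, and let $H'$ be the smallest summand of $H$ containing $e$ and $v$. The lattice $H/H'$ has rank at least two, and its quotient by the image of $v^\perp$ is cyclic. So some $w\in v^\perp$ is primitive modulo $H'$. The previous paragraph applies to $w$ and $w\pm v$. As $t_v^2=t_{w+v}t_{w-v}t_w^{-2}$ with commuting factors, we get $t_v^{2k}\in E$. By Mennicke's theorem, $\Sp[2k]<E$.

Finally, every $v$ is congruent modulo $2$ to some $v'$ with $\ai(e,v')\in\{0,1\}$, and then $t_v^k\equiv t_{v'}^k\pmod{2k}$. So $t_v^k\in E$ for all $v$, and $\Sp[k]<E$. The assertions follow from~\eqref{eq:product} and the inclusion $\I<U$.
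\end{proof}

\subsection{Generating the stabilizer of $e$}
\label{sec:U}
From here until Section~\ref{sec:genus2}, we assume that $g\geq 3$. Consider a round disk with one central hole and $g-1$ further holes placed symmetrically around it, and view $S_g$ as its double. Rotation of the disk by $2\pi/(g-1)$ induces $\rho$. In this model, the Lickorish curves are as follows.
\begin{itemize}
\item The curve $b_1$ bounds the central hole, and $b_i=\rho^{i-2}(b_2)$ for $2\leq i\leq g$ bound the others.
\item For $i\geq 2$, the curve $a_i$ is the double of the radial arc from $b_i$ to the outer boundary, and $c_i$ is the double of the circular arc from $b_i$ to $b_{i+1}$.
\item The curve $c_1$ is the double of the radial arc from $b_1$ to $b_2$. The curve $a_1$ is the double of a radial arc from $b_1$ to the outer boundary that passes between $b_g$ and $b_2$.
\end{itemize}
The curves $\rho^j(a_1)$ are disjoint, represent $e$, and cut $S_g$ into $g-1$ two-holed tori. We put
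$$\T=\langle M,\rho M\rho^{-1}\rangle.$$

\begin{lemma}
\label{lem:U}
\begin{enumerate}[(i)]
\item $U=\langle M,\rho\rangle$.
\item $\T$ is normal in $U$, and $U/\T$ is generated by $\rho$.
\item $M$ is generated by $\A\setminus\{T_{a_1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the graph whose vertices are the oriented curves representing $e$, with edges for disjointness. Putman~\cite{Put} proved that it is connected for $g\geq 3$. By change of coordinates, every neighbor of $a_1$ lies in the $M$-orbit of some $\rho^j(a_1)$. So $\langle M,\rho\rangle$ is transitive on the vertices. As it contains the stabilizer of $a_1$, it equals $U$.

(ii) Each curve occurring in $\A$ crosses at most one of the curves $\rho^j(a_1)$. Therefore, each of its rotates can be made disjoint from $a_1$ or from $\rho(a_1)$. So $\T$ contains $\rho^jM\rho^{-j}$ for all $j$, and the assertion follows from (i).

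(iii) As $T_{a_1}$ is central in $M$, the remaining elements of $\A$ generate a normal subgroup. This subgroup contains the twists about all curves that are nonseparating in $S_g\setminus a_1$. Take a four-holed sphere with connected complement that has $a_1$ as a boundary curve. The lantern relation expresses $T_{a_1}$ in terms of six such twists.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:explicit})]
Combine Proposition~\ref{prop:symp} with Lemma~\ref{lem:U}(i), and note that $\lambda(u_\mu)=\mu$.
\end{proof}

\section{A finite quotient of $\LMod_{p_k}(S_g)$}
\label{sec:quotient}

In this section, we construct a finite quotient $L/N$, prove the lower bound in Theorem~\ref{thm:main}, and give a criterion for a subgroup to be all of $L$. For prime $k$, the restrictions to $G$ of the maps $\chi$ and $\psi$ below are essentially the abelianization maps of~\cite{Zhong}. See~\cite{Irm} for the relation between $\psi$ and the graph used in Lemma~\ref{lem:U}.

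\subsection{Two crossed homomorphisms}
Let $\xi(c)\in\Z_{2g-2}$ be the winding number of an oriented curve $c$ with respect to a vector field with a single zero, chosen so that $\xi(a_1)=\xi(b_1)=0$. We need the following properties~\cite{Chi,HJ,Joh}.
\begin{enumerate}[(W1)]
\item $\xi(T_c(d))=\xi(d)+\ai(d,c)\xi(c)$.
\item If disjoint homologous curves $c,c'$ cobound a subsurface of genus $j$, then $\xi(c)-\xi(c')=\pm 2j$.
\item The parity of $\xi(c)$ depends only on the class of $c$ modulo $2$.
\end{enumerate}
By (W1), for any $f\in\Mod(S_g)$ the difference $\xi(f(d))-\xi(d)$ is a linear function of the class of $d$. Put
$$\psi(f)=\xi(f(a_1))-\xi(a_1).$$
Then $\psi:U\to\Z_{2g-2}$ is a homomorphism, it vanishes on $T_c$ whenever $\ai(e,c)=0$, and $\psi(\rho)=\pm2$. As $\rho$ has order $g-1$, Lemma~\ref{lem:U}(ii) gives
\begin{equation}
\label{eq:kerpsi}
\T=\ker\psi|_U .
\end{equation}
For $c,c'$ as in (W2), we have
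\begin{equation}
\label{eq:bp}
\psi(T_cT_{c'}^{-1})=\pm 2j\,\ai(e,c).
\end{equation}

Let $n=\gcd(k,2g-2)$, and for $f\in L$ put $\chi(f)=\ai(e,fe)/k\in\Z_k$. For $f,f'\in L$, writing $f'e=\lambda(f')e+kv$ gives
$$\chi(ff')=\lambda(f')\chi(f)+\lambda(f)^{-1}\chi(f'),\qquad \psi(ff')\equiv\lambda(f')\psi(f)+\psi(f')\pmod n .$$
In other words, the map
$$f\longmapsto\left(\begin{bmatrix}\lambda(f)^{-1}&\chi(f)\\0&\lambda(f)\end{bmatrix}\bmod k,\ \begin{bmatrix}1&\psi(f)\\0&\lambda(f)\end{bmatrix}\bmod n\right)$$
is a homomorphism on $L$. We denote its kernel by $N$, and note that $\T<N<G$. By (W3), the values of $\psi \bmod n$ on $L$ lie in $2\Z_n$. The pair $(\chi,\psi)$ takes the value $(1,0)$ on $T_{b_1}^k$ and $(0,\pm2)$ on $\rho$, so it identifies $G/N$ with $\Z_k\times2\Z_n$. We also note that:
\begin{itemize}
\item $\chi\bmod 2$ is a homomorphism on $L$ if $2\mid k$;
\item $\lambda\chi\bmod 3$ is a homomorphism on $L$ if $3\mid k$;
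\item $\psi/2\bmod 2$ is a homomorphism on $L$ if $4\mid n$, that is, if $4\mid k$ and $g$ is odd.
\end{itemize}

\begin{proposition}
\label{prop:lower}
We have $\rk L\geq\max\{2,r\}$.
\end{proposition}

\begin{proof}
As $L$ is not cyclic, it suffices to map it onto $\Z_2^r$ or $\Z_3^r$. The group $\Z_k^\times$ is a product of $m$ cyclic groups of even order, so $\lambda$ gives $m$ independent homomorphisms $L\to\Z_2$ that vanish on $G$.

If $k$ is odd and $r=m+1$, then all $m$ factors have order divisible by $3$. This gives $m$ independent homomorphisms to $\Z_3$ that vanish on $G$. The homomorphism $\lambda\chi\bmod 3$ is a further one, and it is nonzero on $T_{b_1}^k\in G$.

If $k$ is even, we add $\chi\bmod2$, and also $\psi/2\bmod 2$ when $4\mid n$. When $g=3$, the action on $e^\perp/e$ modulo $2$ gives a map $L\to\Sp(4,\Z_2)$. The target is the symmetric group on six letters, and we add the sign. Transvections are odd, since they are conjugate and generate the target. Evaluating successively on $T_{a_2}$, $\rho$ and $T_{b_1}^k$, which lie in $G$, shows that all these homomorphisms are independent.
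\end{proof}

\subsection{A criterion for generation}

\begin{proposition}
\label{prop:criterion}
Let $K<L$ be a subgroup such that:
\begin{enumerate}[(a)]
\item $\T<K$,
\item $\Stab(\mu e+kb)<\Psi(K)$ for some $\mu\in\Z$ and $b\in H$ with $\ai(e,b)=1$, and
\item $KN=L$.
\end{enumerate}
Then $K=L$.
\end{proposition}

\begin{proof}
\textit{Step 1: $E=\Psi(K)$ contains $\Psi(G)$.} By (a), we have $\Stab(e)<E$. Let $H_0=\{e,b\}^\perp$. For orthogonal $w,u\in H$, put
$$s_{w,u}=t_{w+u}t_w^{-1}t_u^{-1}:\ x\mapsto x+\ai(x,w)u+\ai(x,u)w .$$
Then $s_{w,u}s_{w,u'}=s_{w,u+u'}\,t_w^{\ai(u',u)}$. For $w\in H_0$, the elements $t_w$, $s_{w,e}$ and $s_{w,\mu e+kb}$ lie in $E$, and hence so does $s_{w,kb}$. Choose $w,w'\in H_0$ with $\ai(w',w)=1$. Since $s_{w,kb}(w')=w'+kb$, the group $E$ contains $t_{w'+kb}=s_{w',kb}\,t_{w'}\,t_b^{k^2}$. Thus $t_b^{k^2}\in E$, and Proposition~\ref{prop:symp} for $k^2$ gives $\Sp[k^2]<E$.

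The map $I+kX\mapsto X$ embeds $\Sp[k]/\Sp[k^2]$ equivariantly in the group of symmetric tensors in $H\otimes H\otimes\Z_k$. With respect to $H=e^\perp\oplus\Z b$, the map $\chi$ is the coefficient of $b\otimes b$. The elements $t_u^k$ with $u\in e^\perp$ give all symmetric tensors on $e^\perp$, and $s_{w,kb}$ gives $w\otimes b+b\otimes w$ for $w\in H_0$. Conjugation by $s_{w',e}$ sends $w$ to $w-e$ and $b$ to $b-w'$, so we also obtain $e\otimes b+b\otimes e$. By~\eqref{eq:product}, $E$ contains the kernel of $\chi$ on $\Psi(G)$. By (c), we have $\chi(K\cap G)=\Z_k$, and so $\Psi(G)<E$.

\textit{Step 2: $\I<K$.} By Step 1 and (c), we have $K\I=L$, so this step will finish the proof. Suppose that $\I\not<K$. By~\eqref{eq:kerpsi}, the subgroup $K\cap\I$ is normal in $\I$, with cyclic quotient of order dividing $g-1$. Let $p$ be a prime dividing this order, and let $\I_p$ be the unique subgroup of index $p$ in $\I$ containing $K\cap\I$. It is normal in $K\I=L$.

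By~\eqref{eq:bp}, the group $\I/\I_p$ is generated by a genus one bounding pair map $F=T_{b_1}T_{b'}^{-1}$. It is centralized by $U$, because $\psi$ is a homomorphism on $U$, and by $T_{b_1}^k$, which commutes with $F$. So it is central in $G/\I_p$, and $(K\cap G)\I_p$ is normal of index $p$ in $G$. We obtain a homomorphism $\eta:G\to\Z_p$ that vanishes on $K\cap G$ and equals $\psi/2\bmod p$ on $\I$. Since $T_{b_1}^k$ and $T_{b'}^k$ are conjugate under $\I$, we have $\eta(F^k)=0$. Hence $p\mid k$.

Suppose that $p$ is odd or $4\mid k$. Then $\psi/2\bmod p$ is a homomorphism on $G/N$, and it agrees with $\eta$ on $U=\I M$. As $G=\langle U,T_{b_1}^k\rangle$, the difference of the two is a multiple of $\chi\bmod p$. Thus $\eta$ vanishes on $(K\cap G)N=G$, a contradiction.

It remains to treat $p=2$ and $k=2q$ with $q$ odd. We use a chain relation, as was done for $k=2$ in~\cite[Corollary 3.10]{DDPR}. Let $d$ be a curve in the class $qb_1+a_2$ that is disjoint from $a_3\cup b_3$, and let $c$ be a band sum of $d$ and $a_3$ along an arc missing $b_3$. A neighborhood of the chain $(c,b_3,a_3)$ is bounded by $d$ and another curve $d'$, and
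$$T_{d'}T_d^{-1}=(T_c^2T_{b_3}T_{a_3})^3\,T_d^{-2}.$$
The elements $T_c^2$ and $T_d^2$ lie in $G$. They are conjugate under $U$, as $c$ has class $qb_1+a_2\pm a_3$. So $\eta$ vanishes on the right-hand side. By~\eqref{eq:bp}, its value on the left-hand side is $q\bmod 2$, a contradiction.
\end{proof}

\subsection{Generating $L/N$}
The following lemma will be used to verify condition (c).

\begin{lemma}
\label{lem:onto}
Suppose that $4\nmid n$, and let $K<L$ satisfy $\lambda(K)=\Z_k^\times$. If $\chi|_{K\cap G}$ is nonzero modulo each prime dividing $k$, and $\psi|_{K\cap G}$ is nonzero modulo each odd prime dividing $n$, then $KN=L$.
\end{lemma}

\begin{proof}
The image of $K\cap G$ in $\Z_k\times2\Z_n$ projects onto both factors. Conjugation by an element with $\lambda=-1$ shows that it is invariant under $(\chi,\psi)\mapsto(\chi,-\psi)$. As $2\Z_n$ has odd order, the image is the whole product.
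\end{proof}

We will produce the required elements of $K\cap G$ in two ways.
\begin{enumerate}[(C1)]
\item Let $p\mid k$ be an odd prime. Suppose that $\lambda(f)\equiv1\pmod p$ and that $\lambda(f')=\mu$ is a primitive root modulo $p$. Modulo $p$, the commutator $f'ff'^{-1}f^{-1}\in G$ has $\chi=(\mu^{-2}-1)\chi(f)$ and, if $p\mid n$, it has $\psi=(\mu^{-1}-1)\psi(f)$. The factor $\mu^{-1}-1$ is nonzero, and so is $\mu^{-2}-1$ when $p\geq5$.
\item If $3\mid k$, $\chi(f)\not\equiv0\pmod 3$, and the order $j$ of $\lambda(f)$ is prime to $3$, then $f^j\in G$ and $\chi(f^j)\not\equiv0\pmod3$.
\end{enumerate}

We now fix generators $\mu_1,\dots,\mu_m$ of $\Z_k^\times$, and put $\mu_i=1$ for $i>m$. If $4\mid k$, we choose them with $\mu_1=-1$. If $4\nmid k$, let $q_1,\dots,q_m$ be the odd prime powers exactly dividing $k$. We take $\mu_i$ to be a primitive root modulo $q_i$ with $\mu_i\equiv1\pmod{k/q_i}$. By the definition of $r$:
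\begin{equation}
\label{eq:three}
\text{if $k$ is odd, $3\mid k$ and $r=m$, then some $\mu_i$ has order prime to $3$.}
\end{equation}

\begin{lemma}
\label{lem:commute}
Suppose that $4\nmid k$ and $m\geq2$. Let $Z$ be a surface of genus two with one boundary component, and let $e_Z\in H_1(Z)$ be primitive. Then there are homeomorphisms $w_1,w_2$, supported in disjoint one-holed tori $Z',Z''\subset Z$, such that $w_ie_Z\equiv\mu_ie_Z\pmod k$.
\end{lemma}

\begin{proof}
By change of coordinates, we can choose $Z',Z''$ so that $e_Z=q_2e'+(k/q_2)e''$, with $e'\in H_1(Z')$ and $e''\in H_1(Z'')$ primitive. Take $w_1e'\equiv\mu_1e'$ and $w_2e''\equiv\mu_2e''$ modulo $k$. The assertion follows from $\mu_1\equiv1\pmod{q_2}$ and $\mu_2\equiv1\pmod{k/q_2}$.
\end{proof}

\section{Generating $\LMod_{p_k}(S_g)$ by $\max\{3,r\}$ elements}
\label{sec:three}

In this section, we prove Theorem~\ref{thm:main}(i). As in Wajnryb~\cite{Waj} and Korkmaz~\cite{Kor}, we keep track of quotients of Dehn twists. Given a subgroup $K<\Mod(S_g)$, we write $c\sim d$ if $T_cT_d^{-1}$ and $T_c^{-1}T_d$ both lie in $K$. This is a $K$-invariant equivalence relation on curves.

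\begin{lemma}
\label{lem:sim}
\begin{enumerate}[(i)]
\item If $c\sim d$ and $i(c,d)=1$, then all nonseparating curves in a regular neighborhood of $c\cup d$ are equivalent.
\item If $(d_1,d_2,d_3,d_4)$ is a chain with $d_1\sim d_2$ and $d_3\sim d_4$, then $d_2\sim d_3$.
\item Suppose that $c\sim x(c)$ for every $x$ in a generating set of $K$, that $\langle K,T_c\rangle=L$, and that $T_c\in[L,L]$. Then $K=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $T_cT_d^{-1}$ and $T_c^{-1}T_d$ generate the commutator subgroup of the three-strand braid group $\langle T_c,T_d\rangle$. The twists in question are conjugate in this braid group.

(ii) The element $T_{d_2}T_{d_1}^{-1}\in K$ fixes $d_4$ and sends $d_3$ to $T_{d_2}(d_3)$. So $d_3\sim T_{d_2}(d_3)$, and (i) applies.

(iii) We have $T_c^{\pm1}xT_c^{\mp1}=T_c^{\pm1}T_{x(c)}^{\mp1}\,x\in K$. So $K$ is normal in $L$, and $L/K$ is a cyclic group generated by an element of $[L,L]$.
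\end{proof}

\begin{lemma}
\label{lem:commutator}
If $g\geq4$ or $k$ is odd, then $T_{a_3}\in[L,L]$.
\end{lemma}

\begin{proof}
If $g\geq4$, the complement of a neighborhood of $a_1\cup b_1$ has genus at least three, so its mapping class group is perfect.

Let $g=3$ and let $k$ be odd. Take a lantern with connected complement. Its seven curves represent the nonempty sums of three classes $v_1,v_2,v_3$ that span a Lagrangian summand. By change of coordinates, we may assume that $e=v_1-v_2$. For each of the seven classes $v$, there is an $e'\equiv e\pmod k$ such that $(e',v)$ and $(e',v_1)$ are isotropic pairs that extend to bases of $H$. Indeed, take $e'=e+kv_3$ if $v=v_1+v_2$, and $e'=e$ otherwise. Hence some element of $\Stab(e')<\Psi(G)$ takes $v$ to $v_1$. The same argument applies to $(e,a_3)$. So the seven twists are conjugate in $G$ to $T_{a_3}$, and the lantern relation gives the assertion.
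\end{proof}

Let $Y$ be a regular neighborhood of the chain $(a_3,b_3,c_3,\dots,b_g)$. It has genus $g-2$ and contains, up to isotopy, all $a_i,b_i,c_i$ with $i\geq3$. Its complement $Z$ has genus two and contains $a_1$ and $b_1$. Put $r_0=r-1$ if $g=3$ and $k$ is even, and $r_0=r$ otherwise.

\begin{lemma}
\label{lem:tuple}
The group $L/N$ is generated by the images of elements $w_1,\dots,w_s\in L$, where $s=\max\{3,r_0\}$, such that:
\begin{itemize}
\item $w_3=\rho u_\mu$ for some $\mu$, and the other $w_i$ lie in $\Mod(Z)$;
\item $w_1$ and $w_2$ commute;
\item $w_2=1$ if $m\leq1$ and $4\nmid n$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $u_1=T_{b_1}^k$. The element $\Delta=(T_{a_1}T_{b_1})^3$ commutes with every $u_\mu$, and $\lambda(\Delta)=-1$. Note that $(\chi,\psi)(\rho u_\mu)=(1,\pm2\mu)$.

\textit{Case 1: $4\mid n$.} Here $r_0=m+2$. Take the list $\Delta,\,u_1,\,\rho u_1,\,u_{\mu_2},\dots,u_{\mu_m}$. Its second and third entries generate $G/N$.

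\textit{Case 2: $4\nmid n$, and $r_0=m+1$ or $m\leq2$.} Choose commuting $w_1,w_2\in\Mod(Z)\cap L$ with $\lambda(w_i)=\mu_i$, as follows. If $m\leq1$, take $u_{\mu_1}$ and $1$. Otherwise, take $\Delta$ and $u_{\mu_2}$ if $4\mid k$, and use Lemma~\ref{lem:commute} if $4\nmid k$. Complete the list by $\rho u_1,u_{\mu_3},\dots,u_{\mu_m}$, and apply Lemma~\ref{lem:onto}.

\textit{Case 3: $r_0=m\geq3$.} Here $k$ is odd. If $3\mid k$, we use~\eqref{eq:three} to number the $\mu_i$ so that $\mu_3$ has order prime to $3$. Take $w_1,w_2$ from Lemma~\ref{lem:commute} with $e_Z=e$, and put $w_3=\rho u_{\mu_3}$ and $w_i=u_{\mu_i}$ for $i\geq4$.

In the notation of that lemma, let $d\subset Z'$ be a curve with $\ai(e',d)=1$, and let $d'$ be a band sum of $d$ and $\partial Z''$ in $Z$. The elements $T_d^k$ and $T_dT_{d'}^{-1}$ of $G\cap\Mod(Z)$ commute with $w_2$. Their images in $G/N$ are $(q_2^2,0)$ and $(0,\pm2q_2)$. Let $p$ be the prime dividing $q_3$. After multiplying $w_1$ by powers of these two elements, we may assume that $\chi(w_1)\not\equiv0\pmod p$, and that $\psi(w_1)\not\equiv0\pmod p$ if $p\mid n$.

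Now apply (C1) to $(f,f')=(w_1,w_3)$ at $p$, and to $(w_3,w_i)$ at the prime dividing $q_i$ for each $i\neq3$. If $3\mid k$, also apply (C2) to $w_3$. This verifies the hypotheses of Lemma~\ref{lem:onto}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}(i))]
The lower bound is Proposition~\ref{prop:lower}. The mapping class group of a surface with one boundary component is generated by two elements~\cite{Waj,Kor}. Let $v_1,v_2$ generate $\Mod(Y)$, with $v_1=T_{b_3}$ and $v_2=T_{a_3}$ if $g=3$. Put $\delta=1$ if $g\geq4$, and $\delta=T_{c_2}T_{b_2}T_{a_2}$ if $g=3$. With $w_i$ and $\mu$ as in Lemma~\ref{lem:tuple}, let $K$ be generated by
$$x_1=w_1v_1,\qquad x_2=w_2v_2,\qquad x_3=T_{c_1}\rho\,u_\mu\delta,\qquad x_i=w_i\quad(4\leq i\leq s).$$
Since $x_i\in w_iN$, we have $KN=L$.

The elements $w_1,w_2$ commute with each other and with $\Mod(Y)$. So the commutator subgroup of $\langle x_1,x_2\rangle$ is that of $\Mod(Y)$, and all nonseparating curves in $Y$ are equivalent. We claim that $a_2,b_2,c_2$ and $x_3(a_3)$ are also equivalent to $a_3$. If $g\geq4$, this holds because $x_3$ sends $a_2,b_2,c_2,a_3$ to $a_3,b_3,c_3,a_4$. If $g=3$, then $x_3$ sends $b_2,c_2,a_3$ to $a_3,b_3,a_2$. Thus $b_2\sim c_2$, and Lemma~\ref{lem:sim}(ii) shows that all curves of the chain $(b_2,c_2,b_3,a_3)$ are equivalent. Applying $x_3$ to $b_2\sim a_3$ gives $a_3\sim a_2$, which proves the claim. In particular, $a_3\sim x_i(a_3)$ for every $i$.

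Let $\hat K=\langle K,T_{a_3}\rangle$. By the claim, $\hat K$ contains $\A_0=\A\setminus\{T_{a_1},T_{c_1}\}$, and hence also $T_{c_1}\rho u_\mu$. This element sends $b_g$ to $T_{c_1}(b_2)$, and the twist about that curve is $T_{b_2}^{-1}T_{c_1}T_{b_2}$. So $T_{c_1}\in\hat K$, and $M<\hat K$ by Lemma~\ref{lem:U}(iii).

Now $\rho u_\mu\in\hat K$, and $u_\mu$ commutes with $\A_0$, so $\rho\A_0\rho^{-1}\subset\hat K$. The twists about $\rho(a_1)$ and $\rho(c_1)$ lie in $M$. Therefore $\T<\hat K$. Since $\Psi(\rho)\in\Stab(e)=\Psi(M)$, the group $\Psi(\hat K)$ contains $\Psi(u_\mu)$, and hence $\Stab(\mu e+kb_1)$. By Proposition~\ref{prop:criterion}, $\hat K=L$.

If $g\geq4$ or $k$ is odd, then $K=L$ by Lemmas~\ref{lem:sim}(iii) and~\ref{lem:commutator}. Suppose that $g=3$ and $k$ is even. If $r_0\geq3$, then $\hat K$ is generated by $r_0+1=r$ elements. If $r_0\leq2$, then $m\leq1$ and $4\nmid n$. In this case $x_2=T_{a_3}$, so $\hat K=K$ is generated by three elements.
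\end{proof}

\section{Generating $\LMod_{p_k}(S_g)$ by two elements}
\label{sec:two}

In view of part (i), Theorem~\ref{thm:main}(ii) is a consequence of the following.

\begin{theorem}
\label{thm:two}
Suppose that $r\leq2$. Put $h=1$ if $m\leq1$, and $h=2$ if $m=2$. If $g\geq6h+7$, then $L$ is generated by two elements.
\end{theorem}

We first reduce conditions (a) and (b) of Proposition~\ref{prop:criterion} to a statement about a subgroup of a free group.

\subsection{Pushing the foot of a handle}
\label{sec:push}
Let $\alpha,\beta$ be curves orthogonal to $e$ that meet once. Let $B$ be a one-holed torus containing them, let $S'$ be its complement, and put $\Pi=\pi_1(S',*)$ with $*\in\partial B$. Cut $S_g$ along $\alpha$, drag one of the two new boundary circles around a loop $\omega\in\Pi$, and reglue. This gives a mapping class $\Push(\omega)$ that fixes $\alpha$. Up to powers of $T_\alpha$, it is well defined, it is multiplicative in $\omega$ (with the order reversed), and it satisfies $f\,\Push(\omega)f^{-1}=\Push(f_*\omega)$ for $f$ supported in $S'$.

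For a subgroup $K<L$ containing $T_\alpha$ and $T_\beta$, it follows that
$$R=\{\omega\in\Pi:\Push(\omega)\in K\}$$
is a subgroup of $\Pi$ that is invariant under $K\cap\Mod(S')$. We call a subgroup $\Lambda<\Pi$ \textit{good} if $\Lambda\cap\ker\phi\subset R$.

\begin{lemma}
\label{lem:push}
\begin{enumerate}[(i)]
\item Suppose that a family of good subgroups all contain a subgroup $\Lambda_0$ with $\phi(\Lambda_0)=\Z_k$. Then they generate a good subgroup.
\item If $\Pi$ is good, then $K$ satisfies conditions (a) and (b) of Proposition~\ref{prop:criterion}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a product of elements of these subgroups that lies in $\ker\phi$. By inserting an element of $\Lambda_0$ and its inverse between consecutive factors, we can arrange that every factor lies in $\ker\phi$.

(ii) A curve $c$ that meets $\alpha$ once becomes an arc joining the two boundary circles of the cut surface. Dragging one circle along this arc and back along $\beta$ shows that $c=T_\alpha^j\Push(\omega)(\beta)$ for some $j$ and $\omega$. The class of $c$ is $\beta\pm\omega$ modulo $\alpha$, so $\phi(c)=\pm\phi(\omega)$. Hence $T_c\in K$ whenever $i(c,\alpha)=1$ and $\phi(c)=0$.

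Let $a\subset S'$ be an oriented curve whose class is congruent to $e$ modulo $k$. We claim that $K$ contains its stabilizer. By Lemma~\ref{lem:U}(iii), with $(a,\alpha)$ in place of $(a_1,b_2)$, this stabilizer is generated by $T_\alpha$ and by twists about curves $d$ disjoint from $a$ of two kinds. If $d$ meets $\alpha$ once, then $T_d\in K$ by the above. Otherwise, $d$ is disjoint from $\alpha$, and $a\cup\alpha\cup d$ is nonseparating. Choose $c$ disjoint from $a$ that meets each of $\alpha$ and $d$ once. Then $K$ contains $T_c$ and $T_{T_d(c)}=T_c^{-1}T_dT_c$, so again $T_d\in K$. This proves the claim.

Apply the claim to two disjoint curves in $S'$ of class $e$ that cobound a subsurface of genus one. They are the image of $\{a_1,\rho(a_1)\}$ under an element of $U$, and $\T$ is normal in $U$, so we obtain (a). To obtain (b), apply the claim to a curve of class $e+kb$, where $b\in H_1(S')$ and $\ai(e,b)=1$.
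\end{proof}

\subsection{The two generators}
We assume the hypotheses of Theorem~\ref{thm:two}, and put $\nu=g-6h\geq7$. Since $r\leq2$, we have $4\nmid n$, and $k$ is odd if $m=2$. If $m=2$ and $3\mid k$, we use~\eqref{eq:three} to arrange that $\mu_2$ has order prime to $3$.

Let $Z$ now denote a surface of genus $h$ with one boundary component, and let $e_Z\in H_1(Z)$ be primitive. Choose commuting homeomorphisms $w_1,w_2$ of $Z$, equal to the identity near $\partial Z$, with $w_ie_Z\equiv\mu_ie_Z\pmod k$. For $m=2$, these come from Lemma~\ref{lem:commute}. For $m\leq1$, we take $w_2=1$. We assemble $S_g$ from three pieces.
\begin{itemize}
\item The piece $W$ is a round disk in which six small disks have been replaced by copies $Z_0,\dots,Z_5$ of $Z$. The rotation $\varrho$ by $\pi/3$ identifies $Z_j$ with $Z_{j+1}$. Let $\hat w_i$ act as $w_i$ on all six copies.
\item The piece $\Sigma$ is the double of a round disk with $\nu$ holes placed symmetrically around its center, with a small disk about the center of one sheet removed. For $j\in\Z_\nu$, let $\beta_j$ bound the $j$th hole. Let $\alpha_j$ be the double of the radial arc from $\beta_j$ to the outer boundary, and let $\gamma_j$ be the double of the circular arc from $\beta_j$ to $\beta_{j+1}$. These curves include a Humphries system, so their twists generate $\Mod(\Sigma)$.
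\item The annulus $C=S^1\times[0,1]$ joins $\partial\Sigma$ to $\partial W$, respecting the angular coordinates.
\end{itemize}
By change of coordinates, we may assume that $e=\sum_{j=0}^5\varrho^je_Z$, where $e_Z\in H_1(Z_0)$. Define homeomorphisms $x$ and $y_0$ by the following table, in which an angle stands for the rotation by that angle and $\vartheta(t)=2\pi\big(\frac{1-t}{\nu}+\frac t3\big)$.
$$\begin{array}{c|ccc}
 & \Sigma & S^1\times\{t\} & W\\ \hline
x & 2\pi/\nu & \vartheta(t) & \varrho^2\hat w_1\hat w_2\\
y_0 & \mathrm{id} & \pi t/3 & \varrho\,\hat w_2
\end{array}$$
They commute and lie in $L$, with $\lambda(x)=\mu_1\mu_2$ and $\lambda(y_0)=\mu_2$.

Let $\ell$ be the arc at angle zero that runs from $\beta_0$ through $C$ to $Z_0$. Let $P$ be a thin regular neighborhood of
$$\alpha_0\cup\beta_0\cup\ell\cup Z_0\cup y_0(\ell\cup Z_0).$$
It has genus $2h+1$ and one boundary component. It is the union of the one-holed torus $P\cap\Sigma$ and a subsurface $V\supset Z_0\cup Z_1$ of genus $2h$. At height $t$ in $C$, the subsurface $x^j(P)$ lies near the angles $j\vartheta(t)$ and $j\vartheta(t)+\pi t/3$. It follows that
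\begin{equation}
\label{eq:disjoint}
P,\ x(P),\ x^2(P)\ \text{ are pairwise disjoint.}
\end{equation}
Let $*$ be the point of $\partial P\cap\partial\Sigma$ on the side facing $\beta_{-1}$.

Identify $P$ with the double cover of a disk branched at $4h+3$ collinear points, and let $(d_1,\dots,d_{4h+2})$ be the chain lying over the segments between consecutive points. The orbifold group of the disk is a free product of groups $\langle\sigma_i\rangle$ of order two. The loops $z_i=\sigma_i\sigma_{i+1}$ form a free basis of $\pi_1(P,*)$, with $z_i$ freely homotopic to $d_i$. By Artin's formula for a half-twist, one of $T_{d_i}^{\pm1}$ acts by
\begin{equation}
\label{eq:artin}
z_{i-1}\mapsto z_{i-1}z_i,\qquad z_{i+1}\mapsto z_i^{-1}z_{i+1},\qquad z_j\mapsto z_j\quad(j\neq i\pm1).
\end{equation}
We choose the identification so that $d_1=\alpha_0$, $d_2=\beta_0$, and $z_1,z_2$ are loops in $P\cap\Sigma$. The classes in $H_1(P)$ orthogonal to $d_1,\dots,d_{4h+1}$ form a rank one summand of $H_1(V)$. After changing the identification by a homeomorphism of $V$, we may assume that it is spanned by $e_Z+\varrho e_Z$. Writing $d=d_{4h+2}$, we then have
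$$\ai(e,d_i)=0\quad(i\leq4h+1),\qquad\ai(e,d)=\pm1 .$$

Put $A=\langle z_1,\dots,z_{4h}\rangle$, $z=z_{4h+1}$ and $b=z_{4h+2}$. The loops $z_1,\dots,z_{4h},b$ span a subsurface of $P$ of genus $2h$ with two boundary curves. One is $d$, and the other is a curve $d'$ through which the subsurface is joined to $*$. So $T_d$ acts trivially on $\langle A,b\rangle$, while $T_{d'}$ acts on it as conjugation by an element of $Ab^{\pm1}A$. For a sign $\epsilon=\pm1$, define
$$\theta=T_d^{\epsilon k}\,T_dT_{d'}^{-1},\qquad\zeta=T_{d_1}T_{d_2}\cdots T_{d_{4h+1}}\,\theta,\qquad\tau=\zeta\,T_{\alpha_2}T_{\gamma_3},\qquad y=y_0\tau .$$
Since $\theta$ fixes $d_1,\dots,d_{4h}$, we have
\begin{equation}
\label{eq:shift}
\zeta(d_i)=d_{i+1}\qquad(1\leq i\leq4h).
\end{equation}
The element $\tau$ lies in $G$, and its image in $G/N$ is $(\epsilon,\pm4h)$ by~\eqref{eq:bp}. If $3\mid k$, we choose $\epsilon$ so that $\chi(y)\not\equiv0\pmod3$.

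\begin{proof}[Proof (of Theorem~\ref{thm:two})]
We show that $K=\langle x,y\rangle$ equals $L$. Write $\theta_j,\zeta_j,\tau_j$ for the conjugates of $\theta,\zeta,\tau$ by $x^j$. Since $x^jyx^{-j}=y_0\tau_j$, the group $K$ contains every $\tau_i^{-1}\tau_j$.

\textit{Step 1: $KN=L$.} Clearly $\lambda(K)=\Z_k^\times$, and $\lambda(x)$ is a primitive root modulo each odd prime dividing $k$. By (C1) with $(f,f')=(\tau,x)$, the element $\tau_0^{-1}\tau_1\in K\cap G$ has nonzero $\chi$ modulo each prime $p\geq5$ dividing $k$, and nonzero $\psi$ modulo each odd prime dividing $n$. If $m\leq1$, then $y_0\in U$, so $y\in G$ and $\chi(y)=\epsilon$. If $m=2$, then $k$ is odd, and (C2) applies to $y$ when $3\mid k$. In both cases, Lemma~\ref{lem:onto} gives $KN=L$.

\textit{Step 2: all the curves $\alpha_j,\beta_j,\gamma_j$ are equivalent.} We have $\tau_j=\zeta_jT_{\alpha_{j+2}}T_{\gamma_{j+3}}$. By~\eqref{eq:disjoint} and the inequality $\nu\geq7$, the nine factors of $\tau_0,\tau_1,\tau_2$ commute with one another, except for the pair $T_{\alpha_2},\zeta_2$. So the commutator subgroup of $\langle\tau_1^{-1}\tau_0,\tau_1^{-1}\tau_2\rangle$ is that of $\langle T_{\alpha_2},\zeta_2\rangle$. Hence $\alpha_2\sim\zeta_2(\alpha_2)=\beta_2$, and applying powers of $x$ gives $\alpha_j\sim\beta_j$ for all $j$.

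Next, $\tau_1^{-1}\tau_2$ fixes $\alpha_6$ and sends $\beta_6$ to $T_{\gamma_5}(\beta_6)$. So $\beta_6\sim T_{\gamma_5}(\beta_6)$, and $\gamma_5\sim\beta_6$ by Lemma~\ref{lem:sim}(i). Thus $\gamma_j\sim\beta_{j+1}$ for all $j$. The step follows from Lemma~\ref{lem:sim}(ii), applied to the chains $(\alpha_j,\beta_j,\gamma_j,\beta_{j+1})$.

Now $x(\alpha_3)=\alpha_4$ and $y(\alpha_3)=\alpha_3$, and $T_{\alpha_3}$ lies in the perfect subgroup $\Mod(\Sigma)$ of $L$. By Lemma~\ref{lem:sim}(iii), it suffices to show that $\hat K=\langle K,T_{\alpha_3}\rangle$ equals $L$.

\textit{Step 3: further elements of $\hat K$.} By Step 2, $\hat K$ contains $\Mod(\Sigma)$, and hence also $y_0\zeta$ and $\zeta_1^{-1}\zeta$. The latter acts on $P$ as $\zeta$ does. So~\eqref{eq:shift} gives $T_{d_i}\in\hat K$ for all $i\leq4h+1$. Their conjugates by $x$ lie in $\hat K$ as well, and therefore $\theta_1^{-1}\theta\in\hat K$.

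We apply \textsection\ref{sec:push} to $\hat K$ with $(\alpha,\beta)=(\alpha_{-1},\beta_{-1})$. We choose $B\subset\Sigma$ disjoint from $x(P)$ and touching $P\cup\partial\Sigma$ only at $*$.

\textit{Step 4: $\pi_1(P)$ is good.} By Step 3, the group $R\cap\pi_1(P)$ is invariant under $\theta$ and under $T_{d_i}$ for $i\leq4h+1$. It contains $z_1$, because $\Push(z_1)\in\Mod(\Sigma)$. By~\eqref{eq:artin}, it contains $A$ and $z$. Since $\theta$ acts on $\langle A,b\rangle$ as conjugation by an element of $Ab^{\pm1}A$, the groups $\theta^j(A)$ generate the normal closure of $A$ in $\langle A,b\rangle$. Thus $b^jAb^{-j}\subset R$ for all $j\in\Z$.

We show that $b^jzb^{-j}\in R$ by induction on $|j|$. Let $a=z_{4h}$, and let $T$ be the automorphism~\eqref{eq:artin} for $i=4h+1$, so that $T(a)=az$ and $T(b)=z^{-1}b$. For $j\geq1$, the inductive hypothesis gives
$$(z^{-1}b)^j\in R\,b^j\qquad\text{and}\qquad(z^{-1}b)^{-j}\in R\,b^{-j}z .$$
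So $T(b^jab^{-j})$ and $T(b^{-j}ab^j)$ are conjugate under $R$ to $b^j(az)b^{-j}$ and $b^{-j}(za)b^j$, respectively. These elements therefore lie in $R$, which completes the induction.

Thus $R$ contains every element of $\pi_1(P)$ in which $b$ has exponent sum zero. It also contains $\theta(z)$, in which $b$ has exponent sum $\pm k$. On $\pi_1(P)$, the map $\phi$ is this exponent sum modulo $k$, up to sign. So $\pi_1(P)$ is good.

\textit{Step 5: $\Pi$ is good.} Let $\Sigma'$ be the complement of $B$ in $\Sigma$, viewed as a surface with one boundary component through $*$. Let $\Pi_0$ be the fundamental group of $Z_0$, joined to $*$ along $\ell$, and put $\Pi_j=y_0^j(\Pi_0)$. Then $\phi(\Pi_j)=\Z_k$ and $\pi_1(V)=\Pi_0*\Pi_1$. Put
$$\Lambda_j=\pi_1(\Sigma')*\Pi_0*\dots*\Pi_j,\qquad\text{so that }\Lambda_5=\Pi .$$
The images of $\pi_1(P)$ under $\Mod(\Sigma')$ are good, contain $\Pi_0$, and generate $\Lambda_1$. So $\Lambda_1$ is good by Lemma~\ref{lem:push}(i).

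Suppose that $\Lambda_j$ is good for some $1\leq j\leq4$. It is the fundamental group of a subsurface containing $P$, so $\zeta$ preserves it. Hence
$$y_0\zeta(\Lambda_j)=\pi_1(\Sigma')*\Pi_1*\dots*\Pi_{j+1}$$
is good. This group and $\Lambda_j$ both contain $\Pi_1$, so $\Lambda_{j+1}$ is good. By induction, $\Pi$ is good.

By Step 1, Lemma~\ref{lem:push}(ii) and Proposition~\ref{prop:criterion}, we conclude that $\hat K=L$.
\end{proof}

\section{Generating $\LMod_{p_k}(S_2)$}
\label{sec:genus2}

Let $g=2$. Distinct curves in the class $e$ can no longer be disjoint, so the proof of Lemma~\ref{lem:U} does not apply. We use instead the complex of cycles of Bestvina-Bux-Margalit, who also described its relation to the Farey graph in genus two. Its vertices are the cycles $\sum n_id_i$ representing $e$, where $n_i>0$ and the $d_i$ are disjoint oriented curves with linearly independent classes. The supports of adjacent vertices do not cross. By~\cite[Theorem E]{BBM}, this complex is contractible, and in particular it is connected.

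Recall the curves $\kappa_v$ from Section~\ref{sec:intro}. The assignment $v\mapsto[\kappa_v]$ extends to a linear isomorphism from $\Z^2$ onto a Lagrangian summand of $H$ containing $e$, and $D(X)(\kappa_v)=\kappa_{Xv}$ for $X\in\SL(2,\Z)$.

\begin{proposition}
\label{prop:U2}
For $g=2$, the group $U$ is generated by $M$ and the twists $T_{\kappa_v}$.
\end{proposition}

\begin{proof}
These elements generate a subgroup $J<U$. Call a multicurve \textit{standard} if some element of $J$ carries it to a union of curves $\kappa_v$. We claim that if the support of a vertex is standard, then so is every multicurve $\Xi$ of nonseparating curves containing it. We may assume that the support is itself a union of curves $\kappa_v$.

If the support is a single curve, it is $a_1$. By change of coordinates, some mapping class preserving $a_1$ carries $\Xi$ into $\kappa_{(1,0)}\cup\kappa_{(0,1)}\cup\kappa_{(1,1)}$. After composing with the hyperelliptic involution if necessary, we may assume that it lies in $M$.

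Otherwise, the support is $\kappa_v\cup\kappa_w$ for a basis $v,w$ of $\Z^2$. Its complement is a four-holed sphere, in which $\kappa_{v+w}$ and $\kappa_{v-w}$ meet twice. The group generated by the twists about these two curves has three orbits on the essential curves of the four-holed sphere, one for each partition of the boundary into two pairs. One orbit consists of curves that separate $S_2$, and the other two contain $\kappa_{v+w}$ and $\kappa_{v-w}$. This proves the claim.

By connectivity, the support of every vertex is standard. For $f\in U$, the oriented curve $f(a_1)$ is a vertex. So some element of $J$ carries it to a curve $\kappa_v$ of class $e$, that is, to $a_1$. Hence $f\in JM=J$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:genus2})]
For $X\in\Gamma_0(k)$, the class $D(X)$ lies in $L$, and $\lambda(D(X))$ is the upper left entry of $X$. So the listed elements generate a subgroup $K<L$ with $\lambda(K)=\Z_k^\times$. It contains $M$ and, by conjugation with $D(\Gamma_0(k))$, every twist $T_{\kappa_v}$. By Propositions~\ref{prop:U2} and~\ref{prop:symp}, it contains $G$, and hence $K=L$. When $k$ is prime, we may take $\mathcal R=\{(1,0),(0,1)\}$, and the corresponding twists are $T_{a_1}$ and $T_{a_2}$.
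\end{proof}

\end{document}
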